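# Rigidity and flexibility of transition fronts for bistable equations with sign-changing diffusivity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study continuous entire solutions of a bistable diffusion-convection reaction equation in $\mathbb R^N$ whose diffusivity turns from positive to negative at a level $\alpha$. Without convection, every transition front is a planar wavefront, in every dimension. The V-shaped, conical and pyramidal fronts of the parabolic theory therefore have no counterpart. With convection, the answer depends on the unstable zero $\gamma$ of the reaction. If $\alpha>\gamma$, rigidity persists on the line for every convection, and in $\mathbb R^N$ under a convexity condition on the planar speeds. If $\alpha<\gamma$ and the speeds fill an interval, every small perturbation of a moving hyperplane is a level set of a transition front.

## 1. Introduction

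This paper is concerned with the equation
$$u_t+\operatorname{div}f(u)=\Delta\Phi(u)+g(u),\qquad (t,x)\in\mathbb R\times\mathbb R^N. \tag{1.1}$$
Here $u\in[0,1]$ is a density, $f$ is a convective flux, $g$ is a reaction, and $D=\dot\Phi$ is the diffusivity, with $\Phi(0)=0$. Negative values of $D$ describe aggregation in populations and in collective movements [2, 17]. They also destroy the comparison principle and make the Cauchy problem ill posed.

For some $\alpha,\gamma\in(0,1)$, we assume throughout:

- **(f)** $f\in C^3([0,1];\mathbb R^N)$;
- **(D)** $D\in C^3[0,1]$, $D>0$ in $[0,\alpha)$, $D<0$ in $(\alpha,1]$, and $\dot D(\alpha)<0$;
- **(g)** $g\in C^3[0,1]$ vanishes exactly at $0,\gamma,1$, with $\dot g(0)<0$, $\dot g(\gamma)>0$, $\dot g(1)<0$.

The simplest solutions joining $1$ to $0$ are the *planar wavefronts*
$$u=\varphi(x\cdot e-ct),\qquad |e|=1,\quad \varphi\text{ continuous and non-increasing},\quad \varphi(-\infty)=1,\quad\varphi(\infty)=0.$$
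For $f=0$ they exist only if $\alpha>\gamma$, and for at most one speed [17]; see also [16]. Berti, Corli and Malaguti [2] treated arbitrary convection. They proved that uniqueness persists if $\alpha>\gamma$, while for $\alpha<\gamma$ there can be an interval of speeds, each with a continuum of profiles. Discontinuous profiles are studied in [3]. These results concern the ordinary differential equation for $\varphi$. They leave open whether (1.1) has other fronts.

A natural class in which to ask this is that of the *transition fronts* of Berestycki and Hamel [1]. These are entire solutions whose transition zone has bounded width, with no prescribed shape or speed. For $D\equiv1$ and $N\ge2$ the class is very large. It contains V-shaped [18], conical [12] and pyramidal [20] fronts, as well as fronts that change shape [10, 11]. Planarity holds only under extra conditions, for instance when the level sets stay close to hyperplanes [1, 11].

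For forward-backward equations, rough solutions can be highly non-unique [15], whereas regular ones tend to be rigid. Gobbino [9] proved that entire $C^1$ solutions of the one-dimensional Perona–Malik equation are affine; see also [8]. We know of no classification of the fronts of (1.1), even for $N=1$.

We show that the change of sign of $D$ excludes all non-planar transition fronts when $f=0$ (Theorem 2.1). With convection, the two regimes found in [2] become a dichotomy for the partial differential equation: rigidity for $\alpha>\gamma$ (Theorems 2.2 and 2.3), and an infinite-dimensional family of fronts for $\alpha<\gamma$ (Theorem 2.4).

The main tool is a splitting. If $\alpha>\gamma$, then $\min\{u,\alpha\}$ solves a bistable obstacle problem forward in time, and $\max\{u,\alpha\}$ solves a monostable one backward in time. The two problems share their free boundary. The first makes $\{u\ge\alpha\}$, at large scales, a union of half-spaces. The second forbids it to contain two different ones.

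Several of the other ingredients adapt known ideas. We use the barriers of Fife and McLeod [7], Chen's squeezing argument [5], sliding as in [1], a recursion in the style of Weinberger [22], and a Kato inequality of Carrillo's type [4]. For $D\equiv1$, the large-scale geometry of bistable fronts was described in [11, 21]. The role of the tails of monostable entire solutions goes back to [13].

Section 2 states the results. Section 3 proves the splitting, and Section 4 studies the two obstacle problems. The theorems are proved in Section 5, and Section 6 contains examples.

## 2. Main results

**Definition 2.1.** An *entire solution* is a continuous function $u:\mathbb R^{1+N}\to[0,1]$ that satisfies (1.1) in the sense of distributions. It is a *transition front* if it is non-constant and satisfies the following condition.

**(T)** For all $\varepsilon\in(0,1)$ and $R>0$ there is $L>0$ such that, for all $(t,x)$:

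- if $u(t,x)\ge\varepsilon$, then $B_L(x)$ contains a ball of radius $R$ on which $u(t,\cdot)>1-\varepsilon$;
- if $u(t,x)\le1-\varepsilon$, then $B_L(x)$ contains a ball of radius $R$ on which $u(t,\cdot)<\varepsilon$.

The transition fronts of [1, 11] satisfy (T). We require no monotonicity, no regularity beyond continuity, and no bound on the number of interfaces.

**Theorem 2.1.** *Let $N\ge1$ and $f=0$. Every transition front of (1.1) is a planar wavefront.*

Thus, for $f=0$, transition fronts exist exactly when wavefronts do. They are then unique up to rotations and translations.

With convection, the speed depends on the direction. For $\alpha>\gamma$ we consider the following condition.

**(W)** There is a wavefront in every direction $e$, and its speed is $c(e)=\max_{a\in\mathcal W}a\cdot e$. Here $\mathcal W$ is a compact convex set with $C^2$ boundary of positive Gauss curvature (an interval if $N=1$), and $\dot f(\alpha)\in\operatorname{int}\mathcal W$.

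**Theorem 2.2.** *Let $N\ge1$ and $\alpha>\gamma$, and assume (W). Every transition front of (1.1) is a planar wavefront.*

Condition (W) involves only the planar problem. Section 6 verifies it for weak convections and for an explicit family. On the line, fronts with a single interface need no such condition.

**Theorem 2.3.** *Let $N=1$ and $\alpha>\gamma$, with $f$ arbitrary. Let $u$ be an entire solution. Suppose that, for some function $\mathsf x(t)$, the limits of $u(t,\mathsf x(t)+x)$ as $x\to-\infty$ and $x\to+\infty$ are $1$ and $0$, uniformly in $t$. Then $u$ is a wavefront.*

The last result concerns the wavefronts created by convection. We write $y=x-(x\cdot e)e$.

**Theorem 2.4.** *Let $N\ge1$ and $\alpha<\gamma$. Let $c$ be an interior point of the set of wavefront speeds in a direction $e$. There is a wavefront profile $\varphi$ with speed $c$ and $\varphi(0)=\alpha$ that has the following property. For every $\varepsilon>0$ and every smooth $\eta=\eta(t,y)$ with sufficiently small $C^2$ norm, there is an entire solution $u$ such that*
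$$\{u=\alpha\}=\{x\cdot e=ct+\eta(t,y)\},\qquad \varphi(x\cdot e-ct+\varepsilon)\le u\le\varphi(x\cdot e-ct-\varepsilon).$$

These solutions are transition fronts, and they are not planar wavefronts unless $\eta$ is constant. Their interface can be corrugated, and it can oscillate periodically or aperiodically in time. Sufficient conditions for the existence of such speeds $c$ are given in [2, Theorem 2.3(c)].

Our results do not cover discontinuous solutions, the case $\alpha=\gamma$ with convection, or the case $N\ge2$, $\alpha>\gamma$ with a convection for which (W) fails.

## 3. Reduction to two obstacle problems

We write $X=(t,x)$, $\langle x\rangle=\sqrt{1+|x|^2}$, and
$$\mathcal Pu=u_t+\operatorname{div}f(u)-\Delta\Phi(u).$$

In $\{u\ne\alpha\}$, equation (1.1) is locally uniformly parabolic in $t$ or in $-t$. There an entire solution is classical: by the usual duality argument, it coincides in small cylinders with the classical solution having the same boundary values. We use Schauder estimates, Harnack's inequality and the strong maximum principle only in that region.

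Set
$$v=\min\{u,\alpha\},\qquad w(X)=1-\max\{u(-X),\alpha\}. \tag{3.1}$$
The *forward problem*, for $v$, has obstacle $A=\alpha$ and coefficients $f,\Phi,g$. The *backward problem*, for $w$, has obstacle $A=1-\alpha$ and coefficients
$$-f(1-\cdot),\qquad \Phi(1-\cdot)-\Phi(1),\qquad g(1-\cdot).$$
When working with either problem, we denote its coefficients by $f,\Phi,D,g$ and its operator by $\mathcal P$. In both cases $D>0$ in $[0,A)$ and $D(A)=0>\dot D(A)$.

**Definition 3.1.** Let $a$ be continuous with values in $[0,A]$, and locally Lipschitz in $\{a<A\}$. It is a *supersolution* if $\mathcal Pa\ge g(a)$ in $\{a<A\}$. It is a *subsolution* if $\mathcal Pa\le g(a)$ in its whole domain. It is a *solution* if it is both.

Put $\mathcal K(a_1,a_2)=\mathcal P(a_1\vee a_2)-\mathcal Pa_2=\mathcal Pa_1-\mathcal P(a_1\wedge a_2)$.

**Lemma 3.1.** *If $a_1,a_2$ are locally Lipschitz with values in $[0,A]$, and $\mathcal Pa_1,\mathcal Pa_2$ are Radon measures, then*
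$$\mathcal K(a_1,a_2)\le \mathbf 1_{\{a_1>a_2\}}(\mathcal Pa_1-\mathcal Pa_2).$$

*Proof.* The first-order terms obey the chain rule almost everywhere. The function $M=\Phi(a_1)-\Phi(a_2)$ is Lipschitz and $\Delta M$ is a measure. Hence $\Delta\beta(M)\ge\beta'(M)\Delta M$ for every smooth convex $\beta$. Let $\beta'$ tend to $\mathbf 1_{(0,\infty)}$. ∎

**Proposition 3.1.** *If $u$ is an entire solution, then*
$$\mathbf 1_{\{u<\alpha\}}g(u)\le\mathcal Pv\le\mathbf 1_{\{u\le\alpha\}}g(u). \tag{3.2}$$
*If $\alpha>\gamma$, then $v$ and $w$ solve the forward and the backward problem. If $\alpha\le\gamma$, then $\mathcal Pv\le0$ and $w$ is a supersolution.*

*Proof.* For $\sigma<\alpha$, Lemma 3.1 in $\{u<\alpha\}$ gives $\mathcal P(u\wedge\sigma)\ge\mathbf 1_{\{u<\sigma\}}g(u)$. This also holds trivially in $\{u>\sigma\}$, hence everywhere. Letting $\sigma\uparrow\alpha$ gives the first inequality in (3.2).

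The backward operator applied to $w$ at $X$ equals $\mathcal P(u\vee\alpha)$ at $-X$. So the same argument for $w$ gives $\mathcal P(u\vee\alpha)\ge\mathbf 1_{\{u>\alpha\}}g(u)$. Since $\mathcal P(u\wedge\alpha)+\mathcal P(u\vee\alpha)=g(u)$, we obtain the second inequality in (3.2), and also $\mathcal P(u\vee\alpha)\le\mathbf 1_{\{u\ge\alpha\}}g(u)$. The remaining claims follow from the sign of $g$. ∎

**Proposition 3.2.** *Let $g$ be any Lipschitz function. If $a_1$ is a subsolution and $a_2$ a supersolution, then*
$$\mathcal K(a_1,a_2)\le\mathbf 1_{\{a_1>a_2\}}\big(g(a_1)-g(a_2)\big). \tag{3.3}$$

*Proof.* For $\sigma<A$, the measure $\mu_\sigma=\mathcal P(a_1\wedge\sigma)-\mathbf 1_{\{a_1<\sigma\}}\mathcal Pa_1$ is nonnegative by Lemma 3.1. As $\sigma\uparrow A$,
$$\mu_\sigma\rightharpoonup\mathbf 1_{\{a_1=A\}}\mathcal Pa_1\le g(A)\mathbf 1_{\{a_1=A\}}.$$
Let $a=a_2(\cdot+Z)$. The distribution $\mathcal K(a_1\wedge\sigma,a)$ vanishes in $\{a>\sigma\}$, and Lemma 3.1 applies in $\{a<A\}$. Thus
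$$\mathcal K(a_1\wedge\sigma,a)\le\mathbf 1_{\{a_1\wedge\sigma>a\}}\big(\mathbf 1_{\{a_1<\sigma\}}g(a_1)-g(a)\big)+\mathbf 1_{\{a<A\}}\mu_\sigma .$$
Average in $Z$ against a mollifier. The factor of $\mu_\sigma$ becomes smooth, so we may let $\sigma\uparrow A$. This gives the average of (3.3) with $a$ in place of $a_2$. The right-hand side of (3.3) is a continuous function of $(a_1,a_2)$, so shrinking the mollifier completes the proof. ∎

Testing (3.3) with $e^{-\langle x\rangle}$ yields, for $s<t$,
$$\int(a_1-a_2)_+(t)\,e^{-\langle x\rangle}dx\le e^{C_*(t-s)}\int(a_1-a_2)_+(s)\,e^{-\langle x\rangle}dx. \tag{3.4}$$
In particular, order is preserved in time. This also holds in a subdomain if $a_1\le a_2$ near its lateral boundary, since $(a_1-a_2)_+$ can then be extended by zero.

## 4. Rigidity for the obstacle problems

In this section $\alpha>\gamma$. For a unit vector $e$ and a speed $c$, put
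$$\ell(t,x)=x\cdot e-ct,\qquad h=\dot f\cdot e,\qquad q=Dg.$$
The constants of the backward problem at $0$ are denoted by $d=D(0)>0$, $b=\dot f(0)$ and $r=\dot g(0)>0$.

### 4.1 Profiles and barriers

A *profile* is a function $U$ such that $U(\ell)$ is a solution, $U=A$ on $(-\infty,0]$, $U'<0$ on $(0,\infty)$, and $U(\infty)=0$. Its flux $z(U)=D(U)U'$ solves
$$\dot z=h-c-q/z,\qquad z<0\ \text{ in }(0,A),\qquad z(A)=0, \tag{4.1}$$
together with $z(0)=0$. We use the following results from [2, Lemmas 4.1 and 4.2, Corollary 4.1, Propositions 3.1, 3.2 and 4.1].

- **(P1)** The forward problem has a profile for exactly one speed $c(e)$, and this profile $V$ is unique. (The condition required in [2, Lemma 4.2] follows from $\dot g(\gamma)>0$ by Corollary 4.1 there.)
- **(P2)** In the backward problem, (4.1) has a unique solution $z_c$ for each $c$, and $|z_c|$ decreases with $c$. There is $\tilde c(e)\ge b\cdot e+2\sqrt{dr}$ such that $z_c(0)=0$ if and only if $c\ge\tilde c(e)$.
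- **(P3)** Equation (1.1) has a wavefront in direction $e$ if and only if $c(e)\ge\tilde c(e)$. Its speed is then $c(e)$.

Let $U_c$ be the function with flux $z_c$. For $c<\tilde c(e)$ it reaches $0$ at a finite point, and its extension by zero gives a subsolution.

The graphs of solutions of (4.1) are orbits of
$$\rho'=z,\qquad z'=(h-c)z-q. \tag{4.2}$$
At a zero of $q$, the eigenvalues $k_\pm$ solve $k^2-(h-c)k+\dot q=0$, and they are also the slopes of the eigenlines. The point $(A,0)$ is a saddle, with $k_-<0<k_+$. Hence $z$ is $C^1$ up to $A$, $U$ is Lipschitz, and $\Phi(U)\in C^{1,1}$. Moreover,
$$B:=h-c-2\dot z\qquad\text{satisfies}\qquad B(A)=k_--k_+<0.$$
In the forward problem the origin is a saddle too. So $V,V',V''$ decay exponentially, and $c(e)$ and $V$ depend continuously on $e$.

In the backward problem with $c\ge\tilde c(e)$, the origin is a stable node of the profile equation. Its decay rates $0<\lambda\le\Lambda$ are the roots of
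$$d\lambda^2-(c-b\cdot e)\lambda+r=0.$$
Put $\omega(\xi)=e^{-\lambda\xi}$ if $\lambda<\Lambda$, and $\omega(\xi)=\xi e^{-\lambda\xi}$ otherwise. A $C^2$ system is $C^1$-conjugate to its linearization at a hyperbolic sink [14]. This gives the following picture in $\{U>0\}$.

- Exactly one orbit $\Gamma$ tends to the origin with $U=o(\omega)$.
- Orbits just below $\Gamma$ cross $U=0$ transversally.
- Every other orbit tending to the origin is *slow*: $U/\omega$ has a positive limit and $U'/U\to-\lambda$.

If $c>\tilde c(e)$, then $U_c$ is slow. Otherwise $|\dot z_c(0)|=d\Lambda(c)>d\Lambda(\tilde c)\ge|\dot z_{\tilde c}(0)|$, contradicting (P2).

For a profile $U$ and a smooth $\theta(t,x)$, direct computation gives, where $\ell-\theta>0$,
$$\mathcal P[U(\ell-\theta)]-g(U)=|U'|\big(\mathcal L\theta+\dot z|\nabla\theta|^2\big),\qquad \mathcal L\theta=\theta_t+(\dot f-2\dot z\,e)\cdot\nabla\theta-D\Delta\theta. \tag{4.3}$$
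The coefficients are evaluated at $U(\ell-\theta)$. If $\theta=\Theta(\ell)$, then $\mathcal L\theta=B\Theta'-D\Theta''$.

The next lemma replaces the strong maximum principle at the free boundary.

**Lemma 4.1.** *Let $U$ be a profile of either problem and let $\ell_0>0$. There are $T,R>0$ such that for each $\kappa>0$ there is $\varepsilon>0$ with the following property. Suppose that an entire solution $a$ satisfies $a\ge U(\ell)$ everywhere, and $a\ge U(\ell_0)+\kappa$ on $\{\ell=\ell_0,\ 0\le t\le T+1,\ |y|\le R\}$. Then*
$$a\ge U(\ell-\varepsilon)\quad\text{in }\{\ell\le\ell_0,\ T\le t\le T+1,\ |y|\le1\}.$$
*The same holds with these inequalities reversed and $\kappa,\varepsilon$ replaced by $-\kappa,-\varepsilon$.*

*Proof.* Since $B(A)<0$ and $D>0$ below $A$, we can choose $K$ with $BK-DK^2\le-4$ on $[U(\ell_0+1),A]$. Let
$$\theta=e^{K\ell}-e^{K\ell_0}-1+t/2-\delta\langle y\rangle.$$
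For small $\delta$, we have $\mathcal L\theta\le-1$ wherever $e^{K\ell}\ge1/2$ and the coefficients are evaluated in that range. Choose $T$ so that $\theta\ge1$ for $t\ge T$, $|y|\le1$. Then choose $R$ so that $\theta\le-1$ for $|y|=R$, $t\le T+1$, $\ell\le\ell_0$.

By (4.3), for small $\varepsilon>0$ the function $U(\ell-\varepsilon\theta)$ is a subsolution in $\{\ell<\ell_0,\ 0<t<T+1,\ |y|<R\}$. It lies below $U(\ell)$ at $t=0$ and near $|y|=R$. It lies below $a$ near $\ell=\ell_0$ if $\varepsilon$ is small in terms of $\kappa$. Comparison gives the claim. For the reversed statement, use the supersolution $U(\ell+\varepsilon\theta)$. ∎

### 4.2 The forward problem

Here $c=c(e)$. Fix a smooth non-decreasing function $\chi$ with $\chi=0$ on $(-\infty,1]$ and $\chi=1$ on $[2,\infty)$.

**Lemma 4.2.** *There are $\kappa,C_0>0$ and $0<\eta_0<\min\{\alpha/4,V(2)\}$, independent of $e$, with the following property. For $0\le\eta\le\eta_0$ and $t\ge0$, the functions*
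$$V^\pm=\big(V(\psi^\pm)\pm\eta e^{-\kappa t}\chi(\psi^\pm)\big)_+,\qquad\psi^\pm=\ell\mp C_0\eta(1-e^{-\kappa t}),$$
*are a supersolution and a subsolution, respectively.*

*Proof.* Put $\kappa=|\dot g(0)|/2$, $\eta_t=\eta e^{-\kappa t}$ and $S=V\pm\eta_t\chi$. For small $\eta_0$ we have $S'\le0$. Where $0<S<\alpha$,
$$\pm\big(\mathcal PV^\pm-g(V^\pm)\big)=-\kappa\eta_t\chi+C_0\kappa\eta_t|S'|\pm\mathcal R,\qquad \mathcal R=(h(S)-c)S'-\Phi(S)''-g(S).$$
The term $\mathcal R$ vanishes for $\psi^\pm\le1$ and is $O(\eta_t)$ everywhere. Since $V,V',V''\to0$, there is $M$ such that $\pm\mathcal R\ge\kappa\eta_t$ for $\psi^\pm\ge M$. On $[1,M]$, $|S'|$ is bounded away from zero, so a large $C_0$ makes the sum nonnegative. Taking the positive part preserves subsolutions by Lemma 3.1. The constants are uniform in $e$ by compactness. ∎

**Proposition 4.1.** *Let $N=1$ and let $v$ be an entire solution of the forward problem. Suppose that $v=\alpha$ for $x\le\mathsf x(t)$, and that $v(t,\mathsf x(t)+x)\to0$ as $x\to\infty$, uniformly in $t$. Then $v$ is a translate of $V(\ell)$.*

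*Proof.* Let $s_0=\mathsf x(t_0)-ct_0$. Lemma 4.2 gives, for $t\ge t_0$ and with $C$ independent of $t_0$,
$$V(\ell-s_0+C)-\eta_0e^{-\kappa(t-t_0)}\le v\le V(\ell-s_0-C)+\eta_0e^{-\kappa(t-t_0)}.$$
Taking $t=0$ shows that $s_0$ stays bounded as $t_0\to-\infty$. Hence $V(\ell-s_1)\le v\le V(\ell-s_2)$ everywhere, for some $s_1\le s_2$. Choose $s_1$ maximal and $s_2$ minimal, and suppose $s_1<s_2$.

Fix $\ell_0\ge s_2+3$ so large that $m:=\sup_{\xi\ge\ell_0-s_2-1}|V'(\xi)|\le1/(2C_0)$. In $\{\ell>s_2+1\}$, the nonnegative functions $v-V(\ell-s_1)$ and $V(\ell-s_2)-v$ solve uniformly parabolic linear equations. Their sum at $\ell=\ell_0$ is a positive constant. So one of them is bounded below at $\ell=\ell_0$ along a sequence of times tending to $-\infty$. Suppose it is the first; the other case is symmetric.

Harnack's inequality and Lemma 4.1 give times $t_n\to-\infty$ and a small $\varepsilon>0$ such that $v(t_n)\ge V(\ell-s_1-\varepsilon)$ for $\ell\le\ell_0$. For $\ell\ge\ell_0$ we have $v\ge V(\ell-s_1-\varepsilon)-\varepsilon m$. Apply Lemma 4.2 from time $t_n$ with $\eta=\varepsilon m$, and let $n\to\infty$. We get $v\ge V(\ell-s_1-\varepsilon/2)$, contradicting the choice of $s_1$. ∎

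### 4.3 The backward problem

**Lemma 4.3.** *Let $c\ge\tilde c(e)$ and $0<\lambda'<\lambda$. There are $\delta,R,C>0$ and a vector $Z=(1,\mathsf v)$ with $\ell(Z)<0$ such that the following holds. If a solution $w$ satisfies $w\le\delta$ within distance $R$ of the segment $[X,X+\tau Z]$, then $w(X)\le Ce^{-\lambda'\tau|\ell(Z)|}$.*

*Proof.* Take $\mathsf v=b+2d\mu e$ with $\mu<\lambda$. Then $\ell(Z)<0$, and $(r-d\mu^2)/|\ell(Z)|\to\lambda$ as $\mu\uparrow\lambda$. Fix $\mu$ and $\varepsilon>0$ with $\sigma:=r-d\mu^2-\varepsilon\ge\lambda'|\ell(Z)|$.

Let $\zeta$ be the square of the principal Dirichlet eigenfunction of a ball. If the ball is large, then $d\Delta\zeta+\varepsilon\zeta>0$ on its closure. With $x'=x-\mathsf vt$, the function $e^{\sigma t-\mu e\cdot x'}\zeta(x')$ is therefore a strict subsolution of
$$p_t+b\cdot\nabla p=d\Delta p+rp.$$
It remains a subsolution under small perturbations of the coefficients. Where $w\le\delta$, the function $p=\Phi(w)$ solves such a perturbed equation.

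Translate $X$ to the origin. Harnack's inequality gives $p\ge p(X)/C$ on the ball at time $1$. Comparison up to time $\tau$ then gives $p(X)e^{\sigma\tau}\le C$. ∎

**Proposition 4.2.** *Let $w$ be an entire solution of the backward problem. Suppose that $w=A$ in $\{\ell\le0\}$, that $\{w=A,\ \ell>0\}$ has empty interior, and that $w\to0$ uniformly as $\ell\to\infty$. Then $c\ge\tilde c(e)$ and $w=U_c(\ell)$.*

*Proof.* Suppose $c<c'<\tilde c(e)$. A translate of the subsolution $U_{c'}(x\cdot e-c't)$ lies below $w$ at $t=0$. At later times it equals $A$ on an open subset of $\{\ell>0\}$, which is impossible. So $c\ge\tilde c(e)$. Write $U=U_c$.

*Step 1: $w/\omega(\ell)$ converges uniformly to a constant as $\ell\to\infty$.* By Lemma 4.3 and interior estimates, $w,\nabla w,\nabla^2w$ are $O(e^{-\lambda'\ell})$ for every $\lambda'<\lambda$. Use coordinates $(t,\ell,y)$, removing the tangential part of $b$ by a Galilean change in $y$. For $\ell\ge\ell_1$, with $\ell_1$ large, $\tilde w=e^{\lambda\ell}w$ solves
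$$\tilde w_t=d\Delta\tilde w+\beta\tilde w_\ell+F,\qquad\beta=d(\Lambda-\lambda),\qquad|F|\le Ce^{-\kappa\ell}.$$
This equation has a solution $w_0$, defined for all times, that agrees with $\tilde w$ on $\ell=\ell_1$ and satisfies $|w_0|\le Ce^{-\kappa'\ell}$ if $\beta>0$, or $|w_0|\le C$ if $\beta=0$. It is obtained from the barriers $e^{-\kappa'\ell}$, with $\kappa'$ small, and $2-e^{-\kappa\ell}$.

The difference $w_1=\tilde w-w_0$ solves the homogeneous equation and vanishes on $\ell=\ell_1$. It is $O(e^{\varepsilon\ell})$ for every $\varepsilon>0$, uniformly in $(t,y)$, and so is $\partial_\ell w_1$. Its Fourier transform in $(t,y)$, with dual variables $(\nu,\nu')$, satisfies
$$d\hat w_1''+\beta\hat w_1'=(i\nu+d|\nu'|^2)\hat w_1.$$
Away from $(\nu,\nu')=0$, the characteristic roots are smooth and satisfy $\operatorname{Re}\mu_-<0<\operatorname{Re}\mu_+$. There,
$$(\hat w_1'-\mu_-\hat w_1)(\ell)=e^{-\mu_+s}(\hat w_1'-\mu_-\hat w_1)(\ell+s)\longrightarrow0\quad\text{as }s\to\infty,$$
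in the sense of distributions. The boundary condition now shows that $\hat w_1$ is supported at the origin. Being bounded in $(t,y)$, $w_1$ depends only on $\ell$. It is thus a multiple of $1-e^{-\beta(\ell-\ell_1)/d}$, or of $\ell-\ell_1$ if $\beta=0$. This proves Step 1.

*Step 2: a lower bound.* Let $Q_\Gamma$ be a decreasing parametrization of $\Gamma$ with $Q_\Gamma(0)=\rho_1<A$. We claim that $w\ge Q_\Gamma(\ell)$ for $\ell\ge0$.

Start an orbit at level $\rho_1$ just below $\Gamma$, and then increase the speed slightly to $c'>c$. The resulting function $Q$ still reaches $0$ at a finite point; extend it by zero. For any $t_0$, the function $Q(\ell-(c'-c)(t-t_0))$ is a subsolution where its argument is positive. For $t\le t_0$, the boundary of that region lies in $\{\ell\le0\}$, where $w=A>\rho_1$. For very negative $t$, the support lies there too. So $w(t_0)\ge Q(\ell)$ for $\ell\ge0$. Let $Q\to Q_\Gamma$.

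*Step 3: $w\ge U(\ell)$ everywhere, or $w\le U(\ell)$ everywhere.* If the orbit of $U$ is $\Gamma$, let $\rho_1\uparrow A$ in Step 2. Otherwise $U$ is slow, and Step 1 gives $w/U(\ell)\to m$ uniformly, for some $m\ge0$.

If $m\le1$, there is a least $s\ge0$ with $w\le U(\ell-s)$. Suppose $s>0$. Since $U(\ell-s/2)/U(\ell)\to e^{\lambda s/2}>1$, we have $w\le U(\ell-s/2)$ for $\ell\ge\ell_0$, with $\ell_0>s$ large. This gives a uniform gap below $U(\ell-s)$ on $\{\ell=\ell_0\}$. Lemma 4.1, applied at every base point, lowers $s$ in $\{\ell\le\ell_0\}$ as well. This contradiction shows $s=0$.

If $m>1$, Step 2 shows that $w\ge U(\ell-s)$ for some $s\le0$. The symmetric argument shows that the largest such $s$ is $0$.

*Step 4: equality.* Suppose $w\ne U(\ell)$ at some point. The strong maximum principle makes the inequality of Step 3 strict in $\{\ell>0\}$ at all later times. Apply Lemma 4.1. If $w\le U(\ell)$, we get $w<A$ at a point of $\{\ell=0\}$. If $w\ge U(\ell)$, we get $w=A$ on an open subset of $\{\ell>0\}$. Both contradict the hypotheses. ∎

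## 5. Proofs of the main results

### 5.1 Fronts on the line

*Proof of Theorem 2.3.* By Propositions 3.1 and 4.1, $v=V(\ell)$ after a translation, and $\mathsf x(t)-ct$ is bounded. Since $g(\alpha)\ne0$, the set $\{u=\alpha\}$ has empty interior. Thus $w$ satisfies the hypotheses of Proposition 4.2, and $u$ is a wavefront. ∎

### 5.2 Fronts in $\mathbb R^N$

Let $u$ be a transition front and $\alpha>\gamma$. Put $H=\{u\ge\alpha\}$, with time sections $H_t$. By (T), $u$ takes the value $\alpha$, and we may assume $u(0,0)=\alpha$. Also by (T), $u$ is uniformly close to $0$ far from $H_t$, and uniformly close to $1$ far from its complement.

**Lemma 5.1.** *There are $M,C_1>0$ such that, for all $e$, $(t,x)$ and $\tau\ge0$, with $\mathcal B=B_{M\tau+C_1}(x)$:*

*(a) if $H_{t-\tau}\supset\mathcal B\cap\{x':(x'-x)\cdot e\le-c(e)\tau+C_1\}$, then $x\in H_t$;*

*(b) if $H_{t-\tau}\cap\mathcal B\subset\{x':(x'-x)\cdot e\le-c(e)\tau-C_1\}$, then $x\notin H_t$.*

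*Proof.* Let $x=0$, $M=2C_*$, and let $L$ be given by (T) for $R=1$ and $\varepsilon<\min\{\eta_0,1-\alpha\}$.

In case (a), if $C_1$ is large, a translate of $V^-$ with $\eta=\eta_0$ lies below $v$ on $\mathcal B$ at time $t-\tau$, and equals $\alpha$ on $B_L$ at time $t$. By (3.4),
$$\int_{B_L}(\alpha-v(t))\le Ce^{C_*\tau}e^{-(M\tau+C_1)/2}=Ce^{-C_1/2}.$$
For large $C_1$, no unit ball in $B_L$ has $u(t,\cdot)<\varepsilon$. By (T), $0\in H_t$.

In case (b), (T) shows that a translate of $V^+$ lies above $v$ on $B_{M\tau+C_1-L}$ at time $t-\tau$, and is at most $\alpha/2$ on $B_L$ at time $t$. By (3.4), $H_t$ contains no unit ball in $B_L$. By (T), $0\notin H_t$. ∎

Now assume (W). After a Galilean change, $\dot f(\alpha)=0$, so $0\in\operatorname{int}\mathcal W$. Let $\mathcal N$ be the gauge of $\mathcal W$. If $a\ne0$ and $e$ is the outer normal to $\mathcal W$ at $a/\mathcal N(a)$, then $\nabla\mathcal N(a)=e/c(e)$, and
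$$\mathcal N(a+x')\le\mathcal N(a)+\frac{x'\cdot e}{c(e)}+C\frac{|x'|^2}{\mathcal N(a)}\qquad\text{for all }x'. \tag{5.1}$$

**Lemma 5.2.** *There is $C$ such that, for all $(t,x)\in H$ and $s\ge0$:*

*(a) $(t+s,x')\in H$ whenever $\mathcal N(x'-x)\le s-C\sqrt{1+s}$;*

*(b) some $x'\in H_{t-s}$ satisfies $\mathcal N(x-x')\le s+C\sqrt{1+s}$.*

*Proof.* For $R\ge R_0$, with $R_0$ large, and $0\le\tau\le\sqrt R$, we claim that
$$x_0+R\mathcal W\subset H_t\ \Longrightarrow\ x_0+(R+\tau-C)\mathcal W\subset H_{t+\tau},$$
$$\big(x_0-(R+\tau+C)\mathcal W\big)\cap H_t=\emptyset\ \Longrightarrow\ (x_0-R\mathcal W)\cap H_{t+\tau}=\emptyset.$$
To see this, apply Lemma 5.1 at a point $x$ of the set on the right. Put $a=x-x_0$ in the first case and $a=x_0-x$ in the second. If $\mathcal N(a)\le R/2$, the whole ball $\mathcal B$ lies in the set on the left. Otherwise choose $e$ as in (5.1). The quadratic term is bounded on $\mathcal B$, so (5.1) verifies the hypothesis of Lemma 5.1.

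Iterate with $\tau=\sqrt R$, shortening the last step. For (a), start from a translate of $R_0\mathcal W$ in $H_t$ near $x$, given by (T). For (b), start from $x-R_0\mathcal W$ and go backward in time. In both cases $\sqrt R$ grows by at least $1/4$ in each full step. Hence time $s$ is reached in $O(\sqrt{1+s})$ steps, each with a bounded error. ∎

Let $T(x)=\inf\{t:(t,x)\in H\}$. By Lemma 5.2(a), $T<\infty$. Also $T>-\infty$, since otherwise $H=\mathbb R^{1+N}$, contradicting (T). The same lemma gives
$$|T(x)-T(x')|\le C(1+|x-x'|),\qquad (t,x)\in H\ \text{ for }t\ge T(x)+C. \tag{5.2}$$
We write $\ell_e(t,x)=x\cdot e-c(e)t$.

**Lemma 5.3.** *There is $C$ such that each $X\in H$ has a direction $e$ for which*
$$X+Z\in H\qquad\text{whenever}\qquad\ell_e(Z)\le-C(1+|Z|)^{6/7}. \tag{5.3}$$

*Proof.* First let $X=(t,x)\in\partial H$. Repeated use of Lemma 5.2(b) gives points $(t-2^j,x_j)\in H$, $j\ge0$, with
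$$\mathcal N(x_j-x_{j+1})\le2^j+C2^{j/2},\qquad\mathcal N(x-x_j)\le2^j+C2^{j/2}.$$
Since $X$ is not interior to $H$, Lemma 5.2(a) gives $\mathcal N(x-x_j)\ge2^j-C2^{j/2}$.

Put $a_j=2^{-j}(x-x_j)$. The points $a_j$ and $2a_{j+1}-a_j$ have gauge at most $1+C2^{-j/2}$. Their midpoint $a_{j+1}$ has gauge at least $1-C2^{-j/2}$. Uniform convexity yields $|a_{j+1}-a_j|\le C2^{-j/4}$. So $a_j\to a\in\partial\mathcal W$, with $|a_j-a|\le C2^{-j/4}$. Let $e$ be the outer normal at $a$.

Let $Z=(s,x')$ and $\tau=2^j\ge|Z|$. By (5.1),
$$\mathcal N(x+x'-x_j)\le\tau+s+\frac{\ell_e(Z)}{c(e)}+C\Big(\tau^{3/4}+\frac{|Z|^2}{\tau}\Big).$$
Choose $\tau$ comparable to $(1+|Z|)^{8/7}$, and apply Lemma 5.2(a) from $(t-\tau,x_j)$. This proves (5.3).

A general point of $H$ has the form $(T(x),x)+(s,0)$ with $s\ge0$, and $(T(x),x)\in\partial H$. Since $Cs^{6/7}\le c(e)s+C'$, the claim follows with a larger constant. ∎

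The backward problem enters at the next step.

**Lemma 5.4.** *The direction $e$ in Lemma 5.3 does not depend on $X$.*

*Proof.* Suppose that two directions $e_1\ne e_2$ occur. Write $\ell_i=\ell_{e_i}$, and let $\lambda_i$ be the rate $\lambda$ for direction $e_i$ and speed $c(e_i)\ge\tilde c(e_i)$.

By (5.3), (3.1) and (T), for any $\delta,R>0$ we have $w\le\delta$ within distance $R$ of the set $\{\ell_i(X)\ge C(1+|X|)^{6/7}\}$, provided $C$ is large. Apply Lemma 4.3 from $X$, stopping the segment when $\ell_i$ has dropped to a large multiple of $(1+|X|)^{6/7}$. The segment has length $O(|X|)$. We obtain, for every $\varepsilon>0$,
$$w(X)\le C_\varepsilon\exp\big(-\lambda_i\ell_i(X)+\varepsilon|X|\big),\qquad i=1,2. \tag{5.4}$$
Where $\ell_i(X)$ is too small for this argument, (5.4) follows from $w\le1$.

Choose $\vartheta\in(0,1)$ such that
$$\vartheta\lambda_1\ell_1+(1-\vartheta)\lambda_2\ell_2=\mu(x\cdot\bar e-\bar ct),\qquad \mu>0,\quad|\bar e|=1.$$
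Let $E(p)=d|p|^2+b\cdot p+r$, so that $\lambda_ic(e_i)=E(\lambda_ie_i)$. Strict convexity of $E$ gives $\mu\bar c>E(\mu\bar e)$. No point of $\partial\mathcal W$ has both $e_1$ and $e_2$ as outer normals, so also $\bar c>c(\bar e)\ge\tilde c(\bar e)$.

Fix $c'<\bar c$ such that $c'>\tilde c(\bar e)$ and $\mu c'>E(\mu\bar e)$. The profile $U=U_{c'}$ in direction $\bar e$ is slow, and its decay rate is smaller than $\mu$. Hence $\min\{A,e^{-\mu\xi}\}\le U(\xi-C)$.

Put $\sigma=(\bar c-c')/2$ and $M=C_*+1$. Take the weighted geometric mean of the two bounds (5.4), with $\varepsilon(M+1)\le\mu\sigma$. It gives
$$w(-\tau,x)\le U(x\cdot\bar e+c'\tau+\sigma\tau-C)\qquad\text{for }|x|\le M\tau.$$
Since $U(x\cdot\bar e-c't+\sigma\tau-C)$ is a solution, (3.4) yields
$$\int\big(w(0,x)-U(x\cdot\bar e+\sigma\tau-C)\big)_+e^{-\langle x\rangle}dx\le e^{C_*\tau}\int_{|x|>M\tau}e^{-\langle x\rangle}dx\longrightarrow0$$
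as $\tau\to\infty$. Thus $w(0,\cdot)=0$, contradicting $u(0,0)=\alpha$. ∎

For the last lemma we need a standard regularity theorem for equations of porous medium type [6, 19]. It says that a bounded weak solution of $\mathcal Pv=F\in L^\infty$, with $D(v)$ comparable to $\alpha-v$, has an interior modulus of continuity depending only on the coefficients and on $\|F\|_\infty$. It applies by (3.2). The required bound $D(v)|\nabla v|^2\in L^1_{\rm loc}$ follows by testing with $(\sigma-v)_+$ times the square of a cutoff, and letting $\sigma\uparrow\alpha$. So $v$ is uniformly continuous.

**Lemma 5.5.** *The function $v$ depends only on $t$ and $x\cdot e$, and it is non-increasing in $x\cdot e$.*

*Proof. Step 1: a maximum principle.* We show that there is $\delta\in(0,\alpha/4)$ with the following property. If $v_*$ is a translate of $v$ and
$$O:=\{v>v_*\}\subset\{v\le\delta\}\cup\{v_*\ge\alpha-\delta\},$$
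then $O$ is empty.

The two parts $O_0=O\cap\{v\le\delta\}$ and $O_1=O\setminus O_0$ have disjoint closures. By (3.3), each function $m=(v-v_*)\mathbf 1_{O_j}$ satisfies
$$m_t+\operatorname{div}(\mathsf fm)-\Delta(\mathsf Dm)\le\mathsf gm,$$
where $\mathsf f,\mathsf D,\mathsf g$ are the difference quotients of $f,\Phi,g$. On $O_0$ we have $\mathsf g\le\dot g(0)/2<0$. Testing with $e^{-\varepsilon\langle X\rangle}$, for small $\varepsilon$, shows $O_0=\emptyset$.

On $O_1$ we have $|\mathsf f|+\mathsf D\le C\delta$, because $\dot f(\alpha)=0$ and $D(\alpha)=0$. Let $T_*$ be a mollification of the function $T$ belonging to $v_*$. By (5.2), its first and second derivatives are bounded. By (5.2) and (T), $t-T_*(x)$ is bounded on $O_1\subset\{\alpha-\delta\le v_*<\alpha\}$. We may therefore test with $\zeta=e^{-K(t-T_*(x))-\langle X\rangle}$, obtaining
$$\big(K-1-\max|\dot g|-C\delta(K+1)^2\big)\int m\zeta\le0.$$
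Take $K=\max|\dot g|+2$ and then $\delta$ small. This shows $O_1=\emptyset$.

*Step 2: sliding.* Let $Z=(0,x')$ with $x'\cdot e<0$, and put $v_s=v(\cdot+sZ)$. By (T) and Lemmas 5.3 and 5.4, for each $\varepsilon>0$,
$$v_s=\alpha\ \text{ on }\{v\ge\varepsilon\}\quad\text{for all large }s. \tag{5.5}$$
By Step 1, $v_s\ge v$ for large $s$. Let $s_*\ge0$ be the least number such that $v_s\ge v$ for all $s\ge s_*$. Suppose $s_*>0$, and let $G=\{\delta\le v\le\alpha-\delta/2\}$.

If $\inf_G(v_{s_*}-v)>0$, uniform continuity and Step 1 give $v_s\ge v$ for all $s$ near $s_*$. This is impossible. Hence some translates of $v$ converge locally uniformly to a function $\bar v$ with
$$\delta\le\bar v(0)=\bar v(s_*Z)<\alpha,\qquad\bar v(\cdot+sZ)\ge\bar v\quad\text{for all }s\ge s_*.$$
In particular, $\bar v(-sZ)\le\bar v(s_*Z)<\alpha$ for all $s\ge0$. So the strong maximum principle applies along this whole ray, and gives $\bar v((s_*-s)Z)=\bar v(-sZ)$ for all $s\ge0$. Thus $\bar v(-ns_*Z)=\bar v(0)\ge\delta$ for every $n$. By (5.5), $\bar v(0)=\alpha$, a contradiction.

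Therefore $s_*=0$. Letting $x'$ tend to any vector orthogonal to $e$ completes the proof. ∎

*Proof of Theorem 2.2.* By (5.3) and its contrapositive, each $H_t$ is neither empty nor all of $\mathbb R^N$. By Lemma 5.5 it is a half-space $\{x\cdot e\le\mathsf x(t)\}$. By (T), Proposition 4.1 applies, so $v=V(\ell_e)$ after a translation. By (T) again, and because $\{u=\alpha\}$ has empty interior, Proposition 4.2 applies to $w$. Hence $u$ is a planar wavefront. ∎

*Proof of Theorem 2.1.* Assume first $\alpha>\gamma$. The speeds $c=c(e)$ and $\tilde c=\tilde c(e)>0$ do not depend on $e$. It suffices to prove $c\ge\tilde c$, since (W) then holds by (P3), with $\mathcal W$ a ball.

Suppose $c<\tilde c$, and choose $\max\{c,0\}<c_1<c_2<c_3<\tilde c$. For large $R$, the function $U_{c_3}(|x|-R-c_2t)$ is a compactly supported subsolution of the backward problem for $t\ge0$. Using (T) near the origin to place a translate of it below $w$, we find $u(-\tau,\cdot)\le\alpha$ on $B_{c_2\tau-C}$.

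On the other hand, the proof of Lemma 5.2(b) uses only Lemma 5.1(b). It therefore works with $\mathcal W$ replaced by the ball of radius $c_1$. Together with (T), it gives a point of $B_{c_1\tau+C\sqrt\tau}$ where $u(-\tau,\cdot)>\alpha$. This is a contradiction for large $\tau$.

Now let $\alpha\le\gamma$; we show that no transition front exists. Again we may assume $u(0,0)=\alpha$. Take $\zeta$ as in the proof of Lemma 4.3, with $d\Delta\zeta+r\zeta>0$ on the closed ball. If $\delta$ and $c_1$ are small, then $\Phi^{-1}(\delta\zeta(x-\mathsf vt))$ is a subsolution of the backward problem for every $|\mathsf v|\le c_1$. By (T) and comparison, $u(-\tau,\cdot)$ stays uniformly below $1$ on $B_{c_1\tau-C}$. By (T) again, $u(-\tau,\cdot)\le\alpha/2$ on $B_R$, with $R=c_1\tau-C'$.

Define $\bar v$, with values in $[0,\alpha]$, by
$$\Phi(\bar v)=\min\Big\{\Phi(\alpha),\ \Phi(\alpha/2)+\Phi(\alpha)\frac{|x|^2+2N(\max D)(t+\tau)}{R^2}\Big\}.$$
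Then $\mathcal P\bar v\ge0$ in $\{\bar v<\alpha\}$, while $\mathcal Pv\le0$ by Proposition 3.1. Since $v\le\bar v$ at time $-\tau$, Proposition 3.2 with zero reaction gives $v(0,0)\le\bar v(0,0)$. The right-hand side is less than $\alpha$ for large $\tau$, a contradiction. ∎

### 5.3 Fronts with a prescribed interface

*Proof of Theorem 2.4.* We use the original coefficients of (1.1). The following facts are proved in [2, Theorem 2.1(c), Lemma 4.1, Corollary 4.1, Proposition 4.3].

- Every wavefront speed is at most $h(\alpha)-2\sqrt{\dot q(\alpha)}$.
- Each interior speed has a continuum of profiles. Their fluxes $z=D(\varphi)\varphi'$ agree on $(0,\alpha)$ and are distinct on $(\alpha,\gamma)$.
- On $(0,\alpha)$, $|z|$ increases with the speed.

Thus $(\alpha,0)$ is a node of (4.2) with $0<k_-<k_+$. On each side, only one orbit has slope $k_+$. So we can choose $\varphi$ with $\dot z(\alpha^+)=k_-$. Comparison with an interior speed $c'>c$ gives $\dot z(\alpha^-)\le k_+(c')<k_+(c)$, hence $\dot z(\alpha^-)=k_-$ too. Consequently
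$$B(\alpha)=k_+-k_->0,$$
which is opposite to the sign found in Section 4. Fix $\delta\in(0,1)$ so that $B(\varphi(\xi))\ge B(\alpha)/2$ and $\varphi'(\xi)<0$ for $0<|\xi|\le2\delta$.

Put $s=\ell-\eta(t,y)$ and let $\sigma\in(0,\varepsilon)$ be small. Formula (4.3) holds for $\varphi$ on both sides of $\alpha$. For $0<|s|\le\delta$, it gives
$$\mathcal P[\varphi((1\mp\sigma)s)]-g(\varphi)=|\varphi'|\big(\pm\sigma B+O(\sigma^2+\|\eta\|_{C^2})\big).$$
If $\|\eta\|_{C^2}$ is small compared with $\sigma\delta$, this has the sign $\pm$. In $\{s>0\}$, define
$$\psi^+=\max\{(1-\sigma)s,\ \ell-\sigma\delta/2\},\qquad\psi^-=\min\{(1+\sigma)s,\ \ell+\sigma\delta/2\}.$$
The first entries are active only for $s<\delta$, and the second entries give exact solutions. So $\varphi(\psi^+)$ is a supersolution and $\varphi(\psi^-)$ is a subsolution. Since $0<\psi^+\le s\le\psi^-$, they are ordered and less than $\alpha$.

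Exhaust $\{s>0\}$ by bounded smooth cylinders in the variables $(t,s,y)$. On each cylinder the equation is uniformly parabolic between the barriers, so it has a classical solution between them. Interior estimates give, in the limit, a solution $u$ in $\{s>0\}$ between the barriers.

In $\{s<0\}$, use
$$\psi^+=\min\{(1-\sigma)s,\ \ell+\sigma\delta/2\},\qquad\psi^-=\max\{(1+\sigma)s,\ \ell-\sigma\delta/2\}.$$
Here $\alpha<\varphi(\psi^+)\le\varphi(\psi^-)$. These functions are a subsolution and a supersolution of the time-reversed equation, which is parabolic in this range. The same construction defines $u$ in $\{s<0\}$.

Set $u=\alpha$ on $\{s=0\}$. The barriers give $|u-\alpha|\le C|s|$ and $|\Phi(u)-\Phi(\alpha)|\le Cs^2$. Hence cutting a test function off on $\{|s|\le\varrho\}$ changes the weak formulation by $O(\varrho)$. So $u$ is an entire solution. The bounds in the statement follow from $|\psi^\pm-\ell|\le\sigma$. ∎

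## 6. Examples

**Example 6.1 (an explicit classification).** Let $\mathbf b\in\mathbb R^N$ and
$$D(\rho)=\tfrac34-\rho,\qquad g(\rho)=\rho(1-\rho)\big(-\tfrac14+\tfrac72\rho-3\rho^2\big),\qquad f(\rho)=\rho(1-\rho)\big(\rho-\tfrac34\big)\mathbf b.$$
Then $\alpha=3/4>\gamma=(7-\sqrt{37})/12$. Substitution shows that
$$u=\frac1{1+\exp\big(k(x\cdot e-ct-\xi_0)\big)},\qquad k=\frac{\mathbf b\cdot e+\sqrt{4+(\mathbf b\cdot e)^2}}2,\qquad c=\frac1{2k}, \tag{6.1}$$
is a wavefront. The speed $c(e)=\frac14\big(\sqrt{4+(\mathbf b\cdot e)^2}-\mathbf b\cdot e\big)$ is the support function of an ellipsoid. Its interior contains $\dot f(\alpha)=\frac3{16}\mathbf b$ exactly when $|\mathbf b|<8/\sqrt{33}$. For these $\mathbf b$, Theorem 2.2 shows that (6.1) lists all transition fronts, in every dimension.

**Example 6.2 (weak convection).** Let $\alpha>\gamma$ and $f=\varepsilon f_0$, and suppose $c>\tilde c$ when $\varepsilon=0$. Then (W) holds for small $\varepsilon$.

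Indeed, $c(e)$ is determined by matching, at $\rho=\gamma$, the separatrices $z_1$ and $z_2$ of (4.2) through $(0,0)$ and $(\alpha,0)$. They are $C^2$ functions of $(c,\varepsilon e)$. Their derivatives in $c$ solve $\dot\zeta=-1+q\zeta/z^2$ and vanish at the respective saddles. Hence $\partial_cz_1(\gamma)<0<\partial_cz_2(\gamma)$. By the implicit function theorem, $c(\cdot)$ tends to a positive constant in $C^2(\mathbb S^{N-1})$ as $\varepsilon\to0$. By comparison in (4.1), $\tilde c(e)$ changes by at most $|\varepsilon|\max|\dot f_0|$. So the wavefronts persist by (P3), and $\mathcal W$ is $C^2$-close to a ball centered at the origin.

## References

1. H. Berestycki, F. Hamel, Generalized transition waves and their properties, *Comm. Pure Appl. Math.* 65 (2012).
2. D. Berti, A. Corli, L. Malaguti, Diffusion-convection reaction equations with sign-changing diffusivity and bistable reaction term, arXiv:2107.10530.
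3. D. Berti, A. Corli, L. Malaguti, Shock wavefronts for parabolic equations with sign-changing diffusivity, arXiv:2604.19595.
4. J. Carrillo, Entropy solutions for nonlinear degenerate problems, *Arch. Ration. Mech. Anal.* 147 (1999).
5. X. Chen, Existence, uniqueness, and asymptotic stability of traveling waves in nonlocal evolution equations, *Adv. Differential Equations* 2 (1997).
6. E. DiBenedetto, Continuity of weak solutions to a general porous medium equation, *Indiana Univ. Math. J.* 32 (1983).
7. P. C. Fife, J. B. McLeod, The approach of solutions of nonlinear diffusion equations to travelling front solutions, *Arch. Ration. Mech. Anal.* 65 (1977).
8. M. Ghisi, M. Gobbino, On the evolution of subcritical regions for the Perona–Malik equation, *Interfaces Free Bound.* 13 (2011).
9. M. Gobbino, Entire solutions of the one-dimensional Perona–Malik equation, *Comm. Partial Differential Equations* 32 (2007).
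10. H. Guo, K. Wang, Some new bistable transition fronts with changing shape, arXiv:2404.09237.
11. F. Hamel, Bistable transition fronts in $\mathbb R^N$, *Adv. Math.* 289 (2016).
12. F. Hamel, R. Monneau, J.-M. Roquejoffre, Existence and qualitative properties of multidimensional conical bistable fronts, *Discrete Contin. Dyn. Syst.* 13 (2005).
13. F. Hamel, N. Nadirashvili, Travelling fronts and entire solutions of the Fisher–KPP equation in $\mathbb R^N$, *Arch. Ration. Mech. Anal.* 157 (2001).
14. P. Hartman, On local homeomorphisms of Euclidean spaces, *Bol. Soc. Mat. Mexicana* 5 (1960).
15. K. Höllig, Existence of infinitely many solutions for a forward backward heat equation, *Trans. Amer. Math. Soc.* 278 (1983).
16. M. Kuzmin, S. Ruggerini, Front propagation in diffusion-aggregation models with bi-stable reaction, *Discrete Contin. Dyn. Syst. Ser. B* 16 (2011).
17. P. K. Maini, L. Malaguti, C. Marcelli, S. Matucci, Aggregative movement and front propagation for bi-stable population models, *Math. Models Methods Appl. Sci.* 17 (2007).
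18. H. Ninomiya, M. Taniguchi, Existence and global stability of traveling curved fronts in the Allen–Cahn equations, *J. Differential Equations* 213 (2005).
19. M. M. Porzio, V. Vespri, Hölder estimates for local solutions of some doubly nonlinear degenerate parabolic equations, *J. Differential Equations* 103 (1993).
20. M. Taniguchi, Traveling fronts of pyramidal shapes in the Allen–Cahn equations, *SIAM J. Math. Anal.* 39 (2007).
21. K. Wang, Lipschitz property of bistable or combustion fronts and its applications, arXiv:2010.11615.
22. H. F. Weinberger, Long-time behavior of a class of biological models, *SIAM J. Math. Anal.* 13 (1982).
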